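\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Solitary waves at all nonresonant speeds]{Solitary waves of the Boussinesq $abcd$ system at all nonresonant speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boussinesq $abcd$ systems model the two-way propagation of long surface waves of small amplitude. Call a wave speed nonresonant if the traveling wave equations are of fourth order and the rest state is a hyperbolic equilibrium. We prove that every system in the linearly well-posed classes of Bona, Chen and Saut has an even solitary wave at every nonresonant speed. No Hamiltonian structure and no smallness is assumed. The main ingredient is a compactness theorem for waves with positive Fourier transform, which requires no monotonicity of the wave or of its transform.

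We also sharpen the results of R.~M.~Chen and Jin on two non-Hamiltonian families. Their slow waves exist with no restriction on the dispersion parameter, are unique, form an analytic graph over the speed, and converge to a smooth wave when ellipticity is lost. In their fast family, solitary waves exist in the whole elliptic range, although for some parameters stagnation cannot be avoided.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

Russell's account \cite{Russell} of a hump of water traveling along a canal without change of shape was explained by the long wave models of Boussinesq \cite{Bous} and of Korteweg and de Vries \cite{KdV}. These describe small, long waves for which nonlinearity and dispersion have the same size. Many equations are formally equivalent in this regime, and a basic question about each of them is at which speeds it carries a solitary wave.

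We study this question for the family derived by Bona--Chen--Saut \cite{BCS},
\begin{equation}\label{abcd}
\left\{\begin{array}{l}
\eta_t + u_x + (u\eta)_x + a u_{xxx} - b \eta_{xxt} = 0, \\
u_t + \eta_x + uu_x + c \eta_{xxx} - d u_{xxt} = 0.
\end{array}\right.
\end{equation}
Here $\eta$ is the surface elevation and $u$ is a horizontal velocity. The derivation fixes $a+b+c+d$ in terms of the surface tension, but this relation will not be needed. The linearly well-posed classes identified in \cite{BCS} are
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} $a,c\le0$ and $b,d\ge0$;
\item\label{C2} $a=c>0$ and $b,d\ge0$;
\item\label{C3} $a=c>0$ and $b=d<0$.
\end{enumerate}

A \emph{solitary wave} of speed $\lambda$ is a nonzero solution $(u,\eta)\in H^1(\R)\times H^1(\R)$ of
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\lambda d u''+c\eta'' = \lambda u-\eta-\frac12u^2,\\[2pt]
au''+\lambda b\eta'' = (\lambda-u)\eta-u.
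\end{array}\right.
\end{equation}
By the symmetry $(u,\lambda)\mapsto(-u,-\lambda)$ we may take $\lambda\ge0$. Put
\[
\Delta(\xi):=\lambda^2(1+b\xi^2)(1+d\xi^2)-(1-a\xi^2)(1-c\xi^2),\qquad D:=\lambda^2bd-ac.
\]
We call $\lambda$ \emph{nonresonant} if
\begin{equation}\label{nonres}
\Delta(\xi)\ne0\ \text{ for all }\xi\in\R,\qquad\text{and}\qquad D\ne0 .
\end{equation}
The first condition says that no linear wave has phase speed $\lambda$. The second is the ellipticity of \eqref{ode}.

Most of what is known concerns the Hamiltonian case $b=d$. Supercritical waves were constructed by Toland \cite{Toland} for the Bona--Smith system and by M.~Chen \cite{Chen2} for several others. For $a,c<0$, subcritical waves were found variationally in \cite{CNS,CNS1,BCL,Oliveira}.

For $b\ne d$ there are explicit solutions at special parameter values \cite{Chen1}. Bona and H.~Chen \cite{BC} extended the positive operator method of Benjamin--Bona--Bose \cite{BBB} to systems and applied it to \eqref{abcd}. Dougalis--Dur\'an--Saridaki \cite{DDS} used it, together with normal forms near the critical speed, for the internal wave version of \eqref{abcd}. That method works with Fourier transforms that are nonnegative and nonincreasing in $|\xi|$, and so it relies on multipliers with the same monotonicity. Periodic waves were obtained by a related topological argument in \cite{CCN}.

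Our starting point is the work of R.~M.~Chen and Jin \cite{CJ}, who applied analytic global bifurcation theory to two non-Hamiltonian families. The first is
\begin{equation}\label{slow family}
a=c=-d=-\beta^2,\qquad b=\tfrac13+\beta^2 .
\end{equation}
For $|\beta|$ below a threshold $\beta_0\approx0.5$ they obtain a curve that starts at a stationary wave and along which $\lambda$ tends to the speed where $D=0$. The second is
\begin{equation}\label{fast family}
a=c=ks,\qquad b=s,\qquad d=\tfrac13-(2k+1)s,
\end{equation}
with $\lambda>1$ and $0<k<\lambda$ fixed. Here their curve starts at $s=0$, and either it approaches $D=0$ or it approaches stagnation, $\max u=\lambda$.

The main result of this paper covers the whole nonresonant range: \emph{every system in the classes \ref{C1}--\ref{C3} has an even solitary wave at every nonresonant speed}, cf.\ Theorem~\ref{thm main}. In class \ref{C1}, for $\lambda>0$, the Fourier transforms of these waves have one sign, and when $D\neq0$ such waves exist at no other speed, cf.\ Theorem~\ref{thm fourier}. The theorem overlaps with the works above in the cases they treat. To our knowledge the full range was not known before.

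For the two families of \cite{CJ} we obtain more. In \eqref{slow family}, and in a four-parameter region containing it, there is exactly one wave with $u>0$ at each subcritical speed below the loss of ellipticity. No restriction on $\beta$ is needed, the curve is an analytic graph over $\lambda$, and for \eqref{slow family} it ends at a smooth solitary wave, cf.\ Theorem~\ref{thm slow}. In \eqref{fast family} waves exist for all $k>0$ and all $s>0$ with $D>0$. For an explicit set of $(k,\lambda)$ this range cannot be covered by waves free of stagnation, cf.\ Corollary~\ref{cor fast}.

All of the waves are obtained by continuation from an explicit $\sech^2$ profile. The difficulty is compactness on the line. The usual remedy, as in \cite{CWW,CJ}, is to show that the waves are monotone, so that compactness can only be lost through a front. This is not available throughout class \ref{C1}. When $b\ne d$ the rest state can be a saddle-focus, so the tails oscillate, and the multiplier can peak at a nonzero wavenumber. We use instead only the \emph{sign} of the Fourier transform. If part of a wave escaped to a distant point $x_n$, a rigidity lemma for positive measures would force another part to appear near $2x_n$. Choosing $x_n$ to be the last point where the wave is not small gives a contradiction.

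In class \ref{C2} the multiplier changes sign. There we use the eigenvectors of the dispersion matrix to find variables in which \eqref{ode} remains cooperative beyond stagnation.

\section{Continuation of classes of solitary waves}\label{sec prelim}

Inequalities between vectors or matrices are understood entrywise.

\subsection{Formulation}
With $U=(u,\eta)$, system \eqref{ode} reads
\begin{equation}\label{matrix form}
-MU''+AU=\tfrac12uU,\qquad
M=\begin{pmatrix}\lambda d&c\\ a/2&\lambda b/2\end{pmatrix},\quad
A=\begin{pmatrix}\lambda&-1\\-1/2&\lambda/2\end{pmatrix}.
\end{equation}
We have $\det M=D/2$ and $\det(\xi^2M+A)=\Delta(\xi)/2$. Thus under \eqref{nonres} the rest state is hyperbolic, and every solution that tends to zero decays exponentially with all its derivatives.

Let $\rho_-<0<\rho_+$ be the roots of
\[
\Pi(r):=2r^2-\lambda r-1 .
\]
Then $\rho_+\rho_-=-\frac12$ and $\rho_+>\lambda/2$, and $\lambda-\rho_+$ has the sign of $\lambda-1$. The vector $(1,\rho_\pm)$ is an eigenvector of $A$ with eigenvalue $\lambda-\rho_\pm$. So the constant solutions of \eqref{matrix form} are $0$ and
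\[
E_\pm:=2(\lambda-\rho_\pm)(1,\rho_\pm).
\]
The Jacobian of $AU-\frac12uU$ at $E_\pm$ has eigenvalues $\rho_\pm-\lambda$ and $\rho_\pm-\rho_\mp$. Hence, if \eqref{matrix form} is written as $V''=F(V)$ in any linear coordinates,
\begin{equation}\label{det}
\det F'(E_\pm)=2(\lambda-\rho_\pm)(\rho_\mp-\rho_\pm)/D .
\end{equation}

\subsection{A continuation principle}\label{subsec cont}
Let $\X$ be the space of even continuous $V\colon\R\to\R^2$ with
$\|V\|_\X:=\sup(1+x^2)|V(x)|<\infty$. We consider equations
\begin{equation}\label{fixed}
V=T_p(V):=G_p*Q_p(V).
\end{equation}
Here $Q_p\colon\R^2\to\R^2$ is a homogeneous quadratic map, and $G_p$ is the kernel of a Fourier multiplier
\begin{equation}\label{symbol}
K_p(\xi)=\frac{N_0+\xi^2N_1}{\xi^4+q_1\xi^2+q_0},
\end{equation}
where $N_0,N_1$ are real $2\times2$ matrices and the denominator is positive on $\R$. All coefficients depend continuously on a parameter $p$ in a path connected metric space $\PP$.

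Shifting the contour in the Fourier integral shows that, locally in $p$, there is $\alpha>0$ such that $e^{\alpha|x|}G_p$ is bounded and depends continuously on $p$ in $L^\infty$. Therefore $T$ is continuous on $\X\times\PP$. For $V$ in a bounded set and $p$ in a compact set, the functions $T_p(V)$ are equicontinuous and uniformly $O((1+x^2)^{-2})$. So $T$ is a compact map.

\begin{lem}\label{lem small}
Let $p$ range over a compact set. For all small $\delta>0$ the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item A bounded solution of \eqref{fixed}, even or not, with $\sup|V|\le\delta$ is zero.
\item A family of solutions in $\X$ that is uniformly bounded, and satisfies $|V|\le\delta$ outside a fixed interval, is precompact in $\X$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\sup|T_pV|\le C\sup|V|^2$ and $\|T_pV\|_\X\le C\sup(1+x^2)|V|^2$. Take $\delta\le1/(2C)$. The first bound gives (i). The second gives $\|V\|_\X\le\frac12\|V\|_\X+C'$ in (ii), and $T$ is compact.
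\end{proof}

Let $\Sol\subset\X\times\PP$ be a set of solutions. We call it \emph{open} if it is relatively open in the set of all solutions. We call it \emph{proper} if every sequence $(V_n,p_n)\in\Sol$ with $p_n$ convergent has a subsequence converging in $\Sol$. Given a continuous path $p\colon I\to\PP$ on an interval, a \emph{branch} over it is a connected set of pairs $(V,s)\in\X\times I$, with $(V,p(s))\in\Sol$, that projects onto $I$.

\begin{lem}[Continuation]\label{lem cont}
Let $\Sol$ be open and proper. Suppose that over some $p_0$ it consists of one solution $V_0$, and that $V_0$ is nondegenerate, meaning that $\mathrm{Id}-T'_{p_0}(V_0)$ is injective on $\X$. Then there is a branch over every path in $\PP$.
\end{lem}
\begin{proof}
Let $I$ be compact. The part of $\Sol$ over the path is compact, and it has a bounded open neighborhood in $\X\times I$ whose closure contains no other solution. The Leray--Schauder degree of $\mathrm{Id}-T_{p(s)}$ on the slices of this neighborhood is independent of $s$, and by excision it depends only on $p(s)$. Joining $p(s)$ to $p_0$ shows that it is $\pm1$. By the Leray--Schauder continuation theorem \cite{LS}, nonzero degree and the absence of solutions on the boundary yield a compact connected set of solutions meeting both ends of $I$.

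In general, exhaust $I$ by compact intervals $I_1\subset I_2\subset\cdots$. A compact branch over $I_n$ contains one over $I_{n-1}$. Otherwise Whyburn's lemma \cite{Whyburn} would split its part over $I_{n-1}$ into two disjoint compact sets, one containing each end slice, and the branch would be disconnected. So there are nested compact branches $\mathscr C_n^1\subset\dots\subset\mathscr C_n^n$ over $I_1,\dots,I_n$. Hausdorff limits along a diagonal subsequence give nested branches $\mathscr C^1\subset\mathscr C^2\subset\cdots$, and we take their union.
\end{proof}

\subsection{Cooperative systems}\label{subsec coop}
In Sections~\ref{sec slow} and~\ref{sec fast} we meet systems $V''=F(V)$ with the following properties.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} $F$ is a quadratic polynomial map with $F(0)=0$. The matrix $J=F'(0)$ has nonpositive off-diagonal entries and positive eigenvalues. For $j\ne i$, the coefficient of $V_j^2$ in $F_i$ is nonpositive.
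\item\label{H2} The off-diagonal entries of $F'$ are negative in $\Omega:=\{V>0:\ g(V_1)>0\}$, where $g$ is affine and $g(0)>0$.
\item\label{H3} $F$ has exactly one zero $E\ne0$ in $\overline\Omega$. It lies in $\Omega$, and $\det F'(E)<0$.
\end{enumerate}
Both $F$ and $g$ depend continuously on $p$. Such a system has the form \eqref{fixed} with $K=(\xi^2+J)^{-1}$, and we let $\Sol$ be the set of its solutions in $\X$ with values in $\Omega$. By \ref{H1}, the vector $e:=J^{-1}(1,1)$ satisfies $e>0$ and $Je>0$.

The next two lemmas are variants of known arguments, namely moving planes \cite{BS} and the alternative between compactness and fronts \cite{CWW,CJ}. They are proved in Appendix~\ref{appendix}.

\begin{lem}[Maximum principle]\label{lem mp}
Let $y''\le B(x)y$ on $[R,\infty)$, where $B$ is a bounded $2\times2$ matrix with nonpositive off-diagonal entries.
\begin{enumerate}[label=\rm(\roman*)]
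\item If $Be>0$, $y(R)\ge0$ and $y(\infty)=0$, then $y\ge0$.
\item If $y\ge0$, then each $y_i$ either vanishes identically, or is positive on $(R,\infty)$ with $y_i(R)>0$ or $y_i'(R)>0$. If the off-diagonal entries are negative, one component vanishes identically only if both do.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem coop}
Assume \ref{H1}--\ref{H3}.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Symmetry and monotonicity)} A solution with values in $\Omega$ that tends to $0$ at $\pm\infty$ is even after a translation. It then satisfies $V'<0$ on $(0,\infty)$ and $V''(0)<0$.
\item \textup{(Open property)} $\Sol$ is open.
\item \textup{(No fronts)} If $(V_n,p_n)\in\Sol$, $p_n$ converges and $V_n(0)$ is bounded, then a subsequence converges in $\X$ to a nonzero solution. Each component of the limit is positive or identically zero.
\end{enumerate}
\end{lem}

\section{Bifurcation from the KdV wave with $a,c\le0$}\label{sec fourier}

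We normalize the Fourier transform by $V(x)=\int e^{ix\xi}\widehat V(\xi)\,d\xi$. Then \eqref{matrix form} gives
\begin{equation}\label{adj}
\Delta\,\widehat U=\begin{pmatrix}\frac\lambda2(1+b\xi^2)&1-c\xi^2\\[2pt] \frac12(1-a\xi^2)&\lambda(1+d\xi^2)\end{pmatrix}(\widehat u*\widehat U).
\end{equation}
In class \ref{C1}, at a nonresonant speed $\lambda>0$, the equation for $V=(\sgn D)\,U$ is therefore
\begin{equation}\label{conv}
\widehat V=K\,(\widehat V_1*\widehat V),
\end{equation}
with $K$ of the form \eqref{symbol} and $N_0>0$, $N_1\ge0$. In this section $\PP$ is the convex set of \emph{all} $p=(N_0,N_1,q_0,q_1)$ with these signs and with positive denominator. We let $\Sol$ be the set of solutions in $\X$ with $\widehat V>0$ on $\R$.

For any solution in $\X$, the transform $\widehat V$ is real, even and continuous, and
\begin{equation}\label{L1}
|\widehat V(\xi)|\le C\|V\|_\X^2(1+\xi^2)^{-1}.
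\end{equation}

\subsection{The base wave}
Let $p_0\in\PP$ correspond to
\[
K(\xi)=\frac{1+\xi^2}{2(1+\xi^2)^2}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
\begin{lem}\label{lem base fourier}
Over $p_0$ the set $\Sol$ consists of one solution, and it is nondegenerate.
\end{lem}
\begin{proof}
Every solution has $V_1=V_2=v$ with $v-v''=v^2$. The only nonzero one in $\X$ is $v=\frac32\sech^2(x/2)$, and $\widehat v=3\xi/\sinh(\pi\xi)>0$. An element of the kernel has equal components $\phi$ with $\phi-\phi''=2v\phi$. The decaying solutions of this equation are the multiples of $v'$, which is odd.
\end{proof}

\subsection{Nodal pattern}
\begin{lem}[Closed property]\label{lem closed}
A nonzero solution in $\X$ with $\widehat V\ge0$ has $\widehat V>0$.
\end{lem}
\begin{proof}
By \eqref{conv}, $f=\widehat V_1$ is not identically zero and $f\ge K_{11}\,f*f$. Since $f$ is even, $f(0)>0$. The set $\{f>0\}$ is open and closed under addition, so it is $\R$. Finally $\widehat V_2\ge K_{21}\,f*f>0$.
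\end{proof}

\begin{lem}[Open property]\label{lem open}
$\Sol$ is open.
\end{lem}
\begin{proof}
Let solutions $(V_n,p_n)$ converge to $(V,p)\in\Sol$. Then $\widehat V_n\to\widehat V$ uniformly, and $\widehat V_n$ is bounded in $L^1$ by \eqref{L1}. Given $R$, for large $n$ the negative part $\widehat V_n^-$ vanishes on $[-R,R]$. Since $K_{p_n}>0$ and $(f*h)^-\le f^-*|h|+|f|*h^-$, equation \eqref{conv} gives
\[
\|\widehat V_n^-\|_{L^1}\le CR^{-2}\|\widehat V_n^-\|_{L^1},
\]
with $C$ independent of $n$ and $R$. Taking $R$ large we get $\widehat V_n\ge0$, and Lemma~\ref{lem closed} applies.
\end{proof}

\subsection{Uniform bounds}
Let $I_j=[j-\frac12,j+\frac12]$ for $j\in\mathbb Z$.
\begin{lem}\label{lem bound fourier}
For $(V,p)\in\Sol$ with $p$ in a compact set, $\int_{I_j}|\widehat V|\,d\xi\le C(1+j^2)^{-1}$.
\end{lem}
\begin{proof}
Write $\widehat V=(f,h)$. Let $f_j,h_j$ be the integrals over $I_j$, and let $\|f\|,\|h\|$ be the $\ell^2$ norms of these sequences, which are finite by \eqref{L1}. Since $f$ is even and $f\ge K_{11}f*f$,
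\[
\|f\|^2=\sum_jf_jf_{-j}\le\int_{-1}^1f*f\le C\int_{-1}^1f\le C\|f\| .
\]
So $\|f\|\le C$. Next,
\[
\int_{I_j}f*h\le\sum_{|i+l-j|\le1}f_ih_l\le3\|f\|\|h\|,
\]
and likewise for $f*f$. Hence
\begin{equation}\label{fj}
f_j+h_j\le C(1+j^2)^{-1}(1+\|h\|).
\end{equation}
On a bounded interval the second row of $K$ is at most a constant times the first, so $h_j\le C_Nf_j$ for $|j|\le N$. Using \eqref{fj} for $|j|>N$ we find
$\|h\|\le C_N\|f\|+CN^{-3/2}(1+\|h\|)$. For $N$ large this bounds $\|h\|$, and \eqref{fj} gives the claim.
\end{proof}

\subsection{Compactness}
Limits of translates of our waves need not decay, so we must allow their transforms to be measures.

\begin{lem}[Rigidity]\label{lem rigid}
Let $K=K_p$ with $p\in\PP$. Let $0\le\nu\le\mu$ be finite even $\R^2$-valued measures with
\[
\mu=K(\mu_1*\mu),\qquad \nu\le K(\nu_1*\nu).
\]
Then $\nu=0$ or $\nu=\mu$.
\end{lem}
\begin{proof}
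Suppose that $\nu\ne0$ and $\omega:=\mu-\nu\ne0$. The inequality for $\nu$ shows that $\nu_1\ne0$. Define the order preserving operator $L\tau:=K(\nu_1*\tau+\tau_1*\nu)$. Subtracting the two hypotheses gives
\begin{equation}\label{super}
\omega\ge L\omega+K(\omega_1*\omega).
\end{equation}
All entries of $K$ are positive and $\nu_1*\omega\ne0$, so $\omega_1\ne0$. Since $\omega_1$ is even and $\omega_1\ge K_{11}\,\omega_1*\omega_1$, it gives positive mass to every neighborhood of $0$.

The entries of $K$ are positive rational functions, so their logarithmic derivatives are bounded. Choose $\varepsilon>0$ such that $K(\xi)\le\frac43K(\xi')$ whenever $|\xi-\xi'|\le\varepsilon$. Let $\sigma$ be the restriction of $\omega_1$ to $[-\varepsilon,\varepsilon]$, and put $\theta:=\sigma*\nu\ne0$. Then $L\theta=2K(\sigma*\nu_1*\nu)$, and therefore
\begin{equation}\label{sub}
\theta\le\sigma*\big(K(\nu_1*\nu)\big)\le\tfrac43K(\sigma*\nu_1*\nu)=\tfrac23L\theta .
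\end{equation}

We claim that $\omega\ge t\theta$ for some $t>0$. Fix $R$ so large that $\mathbf 1_{|\xi|>R}\,L$ has norm at most $\frac12$ on finite measures. By \eqref{super}, $\omega\ge K(\omega_1*\nu)\ge K\theta$, so $\omega\ge t\theta$ on $[-R,R]$ for some $t>0$. Thus $\chi:=(t\theta-\omega)^+$ is carried by $\{|\xi|>R\}$. By \eqref{super} and \eqref{sub},
\[
t\theta-\omega\le L(t\theta-\omega)\le L\chi .
\]
Hence $\chi\le\mathbf 1_{|\xi|>R}\,L\chi$, which forces $\chi=0$. This proves the claim.

It follows that $\omega\ge L^n\omega\ge tL^n\theta\ge t(3/2)^n\theta$ for all $n$. This is impossible for a finite measure.
\end{proof}

\begin{proposition}[Compactness]\label{prop proper}
$\Sol$ is proper.
\end{proposition}
\begin{proof}
Let $(V_n,p_n)\in\Sol$ with $p_n\to p$, and take $\delta$ from Lemma~\ref{lem small}. Since $\sup|V_n|>\delta$, there is a largest $x_n>0$ with $|V_n(x_n)|=\delta$. If $x_n$ has a bounded subsequence, the conclusion follows from Lemmas~\ref{lem small}(ii) and~\ref{lem closed}. So suppose that $x_n\to\infty$.

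By Lemma~\ref{lem bound fourier} the measures $\widehat V_n\,d\xi$ are bounded and tight. Along a subsequence,
\[
e^{ijx_n\xi}\,\widehat V_n\,d\xi\longrightarrow\mu^{(j)},\qquad j=0,1,2,
\]
when tested against bounded continuous functions. Hence $V_n(x+jx_n)$ converges boundedly to $V^{(j)}(x):=\int e^{ix\xi}d\mu^{(j)}$. By dominated convergence $V^{(j)}$ solves \eqref{fixed}, that is,
\begin{equation}\label{limit measures}
\mu^{(j)}=K_p\big(\mu^{(j)}_1*\mu^{(j)}\big).
\end{equation}
The choice of $x_n$ gives $|V^{(1)}(0)|=\delta$ and $\sup|V^{(2)}|\le\delta$. So $\mu^{(1)}\ne0$, while $\mu^{(2)}=0$ by Lemma~\ref{lem small}(i).

Let $\nu$ be the componentwise total variation of $\mu^{(1)}$. It is even because $V^{(1)}$ is real, and $\nu\le\mu^{(0)}$ because $\widehat V_n\ge0$. Also $\nu\le K_p(\nu_1*\nu)$ by \eqref{limit measures}. Lemma~\ref{lem rigid} now gives $\nu=\mu^{(0)}$. In particular the total variation norm of $\mu^{(1)}_1$ equals $m:=\mu^{(0)}_1(\R)>0$. We may thus choose a continuous complex function $\varphi$ with
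\[
|\varphi|\le1,\qquad \re\int\varphi\,d\mu^{(1)}_1>\tfrac34m .
\]

For $|z|\le1$ one has $\re z^2\ge2(\re z)^2-1\ge4\re z-3$, a form of the classical inequality $3+4\cos t+\cos2t\ge0$. Take $z=\varphi(\xi)e^{ix_n\xi}$, integrate against the first component of $\widehat V_n$, and let $n\to\infty$. We obtain
\[
\re\int\varphi^2\,d\mu^{(2)}_1\ge4\re\int\varphi\,d\mu^{(1)}_1-3m>0,
\]
which contradicts $\mu^{(2)}=0$.
\end{proof}

\subsection{Global continuation}
\begin{theorem}[Waves with signed Fourier transform]\label{thm fourier}
Let $a,c\le0\le b,d$, $\lambda>0$ and $D\ne0$. A solitary wave with $\widehat u,\widehat\eta$ both positive or both negative exists if and only if $\Delta$ has no real zero. Moreover, over every continuous path of such nonresonant parameters $(a,b,c,d,\lambda)$ there is a branch of even waves with $(\sgn D)\,\widehat U>0$.
\end{theorem}
\begin{proof}
Existence and the branches follow from Lemma~\ref{lem cont}, whose hypotheses are Lemmas~\ref{lem base fourier} and~\ref{lem open} and Proposition~\ref{prop proper}. Conversely, for a wave with signed transform the right side of \eqref{adj} is continuous and positive. A real zero of $\Delta$ would then contradict $\widehat U\in L^2$.
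\end{proof}

\section{Bifurcation from stationary waves with $a,c<0$}\label{sec slow}

In this section $\PP$ is the path connected set
\begin{equation}\label{slow parameters}
a,c<0,\qquad b,d\ge|c|,\qquad 0\le\lambda<\lambda_*:=\min\big\{1,\sqrt{ac/(bd)}\big\}.
\end{equation}
It contains the family \eqref{slow family} for every $\beta\ne0$, with $\lambda_*=(1+\frac1{3\beta^2})^{-1/2}$.

\subsection{Cooperative form and stationary solutions}
Set $w:=\lambda du/|c|-\eta$. Substituting in \eqref{ode} and eliminating $w''$ from the second equation, we get
\begin{equation}\label{slow system}
\left\{\begin{array}{l}
-\varepsilon u''+\gamma u+\kappa u^2=(\nu+u)w,\\[2pt]
-|c|w''+w=\mu u+\frac12u^2 .
\end{array}\right.
\end{equation}
Here $\mu,\nu,\kappa\ge0$ and $\varepsilon,\gamma>0$ are the constants
\begin{gather*}
\mu=\lambda\Big(\frac d{|c|}-1\Big),\qquad \nu=\lambda\Big(\frac b{|c|}-1\Big),\qquad \kappa=\frac{3\lambda}2+\mu+\frac\nu2,\\
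\varepsilon=-\frac{D}{|c|},\qquad\gamma=1-\lambda^2+\mu\nu .
\end{gather*}
For $V=(u,w)$ and $g\equiv1$, hypotheses \ref{H1} and \ref{H2} hold; note that $\det J=(1-\lambda^2)/(\varepsilon|c|)$. The state $E_+$ has $u<0$, while $E_-$ has $u,w>0$. So \ref{H3} follows from \eqref{det}.

Let $\Gamma(x)=\frac12|c|^{-1/2}e^{-|x|/\sqrt{|c|}}$. A solitary wave satisfies
\begin{equation}\label{w formula}
w=\Gamma*(\mu u+\tfrac12u^2),
\end{equation}
so $u>0$ implies $w>0$. By Lemma~\ref{lem coop}(a), every solitary wave with $u>0$ is a translate of an element of $\Sol$.

When $\lambda=0$ and $a=c=-1$ there is exactly one such element, as recalled in \cite[Appendix~A]{CJ}. Indeed $y=u-\sqrt2w$ solves $y''=(1+u/\sqrt2)y$, so $y=0$, and then $w=\frac32\sech^2(x/2)$.

\subsection{Local theory}
We will deduce uniqueness from nondegeneracy and continuation. This follows the strategy of Lopes \cite{Lopes} for the variational system to which \eqref{slow system} reduces at $\lambda=0$.

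\begin{lem}[Nondegeneracy]\label{lem nondeg}
Every element of $\Sol$ is nondegenerate.
\end{lem}
\begin{proof}
Let $y=(\phi,\psi)\in\X$ be a nonzero solution of $y''=F'(V)y$. Since $y'(0)=0$, we have $y(0)\ne0$. After a change of sign, either $y(0)\ge0$ or $\phi(0)>0>\psi(0)$.

Suppose that $y(0)\ge0$. The function $z=-V'$ solves the same equation, with $z>0$ on $(0,\infty)$, $z(0)=0$ and $z'(0)>0$. Fix $R>0$ with $F'(V)e>0$ on $[R,\infty)$. The inequality $y+tz\ge0$ on $[0,R]$ holds for large $t$ and fails for very negative $t$. Let $t_0$ be the least value for which it holds. By Lemma~\ref{lem mp}(i), $y+t_0z\ge0$ on $[0,\infty)$. This function is nonzero at $x=0$, so by Lemma~\ref{lem mp}(ii) it dominates a positive multiple of $z$ on $[0,R]$. This contradicts the choice of $t_0$.

Suppose that $\phi(0)>0>\psi(0)$. From \eqref{slow system} and its linearization,
\[
\varepsilon(u\phi'-\phi u')'=(\kappa u^2+\nu w)\phi-(\nu+u)u\psi,\qquad |c|\psi''=\psi-(\mu+u)\phi .
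\]
As long as $\phi>0>\psi$, the ratio $\phi/u$ increases and $\psi$ decreases. So these signs persist for all $x>0$, and $\psi$ cannot tend to zero.
\end{proof}

\subsection{Uniform bounds}
For positive $y\in C^2$ and $\varphi\in C_c^1$, integration by parts gives
\begin{equation}\label{picone}
-\int\frac{y''}y\varphi^2=\int\Big(2\varphi\varphi'\frac{y'}y-\varphi^2\frac{y'^2}{y^2}\Big)\le\int\varphi'^2 .
\end{equation}

\begin{lem}\label{lem bound slow}
For $(a,b,c,d)$ in a compact set, $u(0)$ and $w(0)$ are bounded on $\Sol$, uniformly in $0\le\lambda<\lambda_*$.
\end{lem}
\begin{proof}
By \eqref{w formula}, $w\ge w(0)/C$ on $[-1,1]$ and $\int_{-1}^1u^2\le Cw(0)$. The first equation gives $w\le-\varepsilon u''/u+\gamma+\kappa u$. Apply \eqref{picone} with a fixed $\varphi\ne0$ supported in $[-1,1]$. This yields
\[
w(0)\le C\Big(1+\int_{-1}^1u\Big)\le C\big(1+\sqrt{w(0)}\big).
\]
So $w(0)$ and $\int_{-1}^1u^2$ are bounded.

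The sum $\varepsilon+\kappa$ is bounded below. If $\kappa$ is bounded below, the inequality $\kappa u(0)^2\le(\nu+u(0))w(0)$ bounds $u(0)$. If $\varepsilon$ is bounded below, then $-u''\le C(1+u(0))$. Hence $u\ge u(0)-C(1+u(0))x^2$, and the $L^2$ bound controls $u(0)$.
\end{proof}

\subsection{Global continuation}
\begin{theorem}[Slow waves]\label{thm slow}
Assume \eqref{slow parameters}.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Existence and uniqueness)} Up to translation there is exactly one solitary wave with $u>0$. It is even and nondegenerate, has $u'<0$ on $(0,\infty)$, and depends real analytically on $\lambda\in[0,\lambda_*)$.
\item \textup{(Depression)} If $a+d\ge0$, then $\eta<0$ on $\R$ and $\eta'>0$ on $(0,\infty)$.
\item \textup{(Loss of ellipticity)} If $ac<bd$ and $b>|c|$, then as $\lambda\nearrow\lambda_*$ the waves converge uniformly to a smooth solitary wave of speed $\lambda_*$.
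\end{enumerate}
All three parts apply to \eqref{slow family} for every $\beta\ne0$.
\end{theorem}
\begin{proof}
(a) By the second equation of \eqref{slow system}, if one component of a nonnegative decaying solution vanishes identically, then so does the other. Lemmas~\ref{lem coop} and~\ref{lem bound slow} therefore show that $\Sol$ is open and proper. By Lemma~\ref{lem nondeg} and the implicit function theorem, $\Sol\to\PP$ is a proper local homeomorphism. So all its fibers have the same cardinality, which is one at $\lambda=0$, $a=c=-1$. The coefficients of \eqref{slow system} are analytic in $\lambda$, and hence so is the wave.

(b) Eliminating $u''$ from \eqref{ode} shows that $v=-\eta$ satisfies
\begin{equation}\label{v eqn}
|D|v''=q(u)\big(v-\Psi(u)\big),
\end{equation}
where
\[
q(u)=|a|-\lambda^2d+\lambda du,\qquad \Psi(u)=\frac{u}{q(u)}\Big(\lambda(a+d)+\frac{|a|}2u\Big).
\]
Since $ac>\lambda^2bd\ge\lambda^2|c|d$, we have $q(0)>0$. Hence $q,\Psi,\Psi'>0$ for $u>0$. So $v$ has no nonpositive minimum, and $v>0$.

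On a maximal subinterval of $(0,\infty)$ where $v'>0$, the function $v-\Psi(u)$ increases. Thus $v''$ cannot pass from positive to negative values there. But $v'$ vanishes at both ends, so there is no such interval, and $v'\le0$. If $v'(x_0)=0$ with $x_0>0$, then $v''(x_0)=0$, and \eqref{v eqn} gives $|D|v'''(x_0)=-q\Psi'u'>0$. This is impossible at a maximum of $v'$.

(c) Let $\lambda_n\nearrow\lambda_*<1$, with waves $(u_n,w_n)$. Then $\varepsilon\to0$, while $\gamma,\kappa,\nu$ have positive limits. The function
\[
\Phi(u):=\frac{u(\gamma+\kappa u)}{\nu+u}
\]
is an increasing diffeomorphism of $[0,\infty)$. Define $f$ by
\[
f(\Phi(u)):=\Phi(u)-\mu u-\tfrac12u^2=\frac{u}{\nu+u}\Big(1-\lambda^2+\tfrac32\lambda u-\tfrac12u^2\Big).
\]
Then $f'(0)>0$, and $f$ is positive on $(0,\bar w)$ and negative on $(\bar w,\infty)$, where $\bar w=\Phi(2(\lambda-\rho_-))$. Evaluating \eqref{slow system} at the crest gives
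\begin{equation}\label{crest}
\Phi(u_n(0))\le w_n(0)\le\mu u_n(0)+\tfrac12u_n(0)^2,
\end{equation}
and so $w_n(0)\ge\bar w$, all coefficients being taken at $\lambda_n$. From now on they are taken at $\lambda_*$.

By Lemma~\ref{lem bound slow}, $w_n$ is bounded in $C^2$ and $u_n$ is bounded in total variation. Thus for any shifts $x_n$, along a subsequence, $w_n(\cdot+x_n)\to w$ in $C^1_{\rm loc}$ and $u_n(\cdot+x_n)\to u$ pointwise. Passing to the limit in distributions gives
\begin{equation}\label{reduced}
w=\Phi(u)\ \text{ a.e.},\qquad |c|w''=f(w).
\end{equation}
Suppose that $w_n(x_n)$ equals a fixed number in $(0,\bar w)$ and $x_n\to\infty$. The limit would decrease from $\bar w$ to $0$. It would then be convex, bounded and nonconstant on $\R$, which is impossible. So the $w_n$ decay uniformly.

Taking $x_n=0$, we find that $w_n$ converges uniformly along a subsequence to an even decaying solution $w_*$ of \eqref{reduced} with $w_*(0)\ge\bar w$. The identity $\int_0^{w_*(0)}f=0$ determines $w_*$, so the whole sequence converges. The $u_n$ are monotone on $[0,\infty)$ and converge a.e.\ to the continuous function $u_*=\Phi^{-1}(w_*)$. Also $\limsup u_n(0)\le u_*(0)$ by \eqref{crest}. Hence $u_n\to u_*$ uniformly. The limit is smooth, decays exponentially, and solves \eqref{slow system} with $\varepsilon=0$.
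\end{proof}

\begin{remark}
The slow waves of \cite{CJ} have $u>0$, so they lie on the graph in part (a). For $\lambda>0$, Theorem~\ref{thm fourier} gives a second wave of the same speed, with $u(0)<0$. For the family \eqref{slow family} we have $q=\beta^2(1-\lambda^2+\lambda u)$. The term $\lambda u$ is printed with the opposite sign in the arXiv version of \cite{CJ}, and we have not used any estimate from that paper.
\end{remark}

\section{Bifurcation from explicit supercritical waves with $a=c>0$}\label{sec fast}

In class \ref{C2} we have $\Delta(a^{-1/2})\ge0$ and
\[
\Delta(\xi)=\lambda^2-1+\big(\lambda^2(b+d)+2a\big)\xi^2+D\xi^4 .
\]
So \eqref{nonres} holds exactly when $\lambda>1$ and $D>0$.

\subsection{Cooperative form}
Under these conditions $M$ has eigenvalues $m_+>m_->0$. Its eigenvectors are $(1,r_\pm)$, where $r_+>0$ and $r_-=-1/(2r_+)$. We use
\[
\lambda>1,\qquad r_+>0,\qquad m_+\ge m_->0
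\]
as parameters. Each such choice gives a matrix $M$ of the form \eqref{matrix form} with
\[
a=c=\frac{m_+-m_-}{r_+-r_-}\ge0,\qquad b,d>0,\qquad D>0.
\]
We have included $m_+=m_-$ in order to have a base point.

The functions $\zeta_\pm:=\eta-r_\pm u$ come from left eigenvectors of $M$, and \eqref{matrix form} is equivalent to
\begin{equation}\label{zeta}
2m_\mp\zeta_\pm''=(\lambda+2r_\pm-u)\zeta_\pm+\Pi(r_\pm)u .
\end{equation}
Eliminating $\eta''$ from \eqref{ode} also gives
\begin{equation}\label{u eqn}
Du''=(\lambda^2b+a)u-\tfrac12\lambda bu^2-\big(\lambda b+a(\lambda-u)\big)\eta .
\end{equation}
The eigenvector equation and the relation $r_+r_-=-\frac12$ yield
\[
a\Pi(r_+)=\lambda r_+(b-a-2d),\qquad \Pi(r_-)=-\Pi(r_+)/(2r_+^2).
\]
Thus for $a>0$ the sign of $r_+-\rho_+$ is that of $b-a-2d$. If $r_+=\rho_+$, or if $m_+=m_-$, there is the explicit wave of M.~Chen \cite{Chen1},
\begin{equation}\label{explicit}
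u=3(\lambda-\rho_+)\sech^2\Big(\frac x2\sqrt{\frac{\lambda-\rho_+}{m_+}}\Big),\qquad\eta=\rho_+u .
\end{equation}
The parameters with $r_+\ne\rho_+$ form two path connected sets, each of which will serve as $\PP$.

\smallskip
\emph{Case I: $r_+<\rho_+$.} Here $\Pi(r_+)<0<\Pi(r_-)$. We take $V=(u,\zeta_+)$ and $g(u)=\lambda b+a(\lambda-u)$.

\emph{Case II: $r_+>\rho_+$.} Here $\Pi(r_-)<0<\Pi(r_+)$. We take $V=(\zeta_-,-\zeta_+)$ and $g\equiv1$. Note that $u=(V_1+V_2)/(r_+-r_-)$.
\smallskip

In both cases the sign conditions on the entries in \ref{H1} and \ref{H2} can be read off from \eqref{zeta} and \eqref{u eqn}. The eigenvalues of $J$ are therefore real. They are positive because $\det(\xi^2+J)=\Delta(\xi)/D$ never vanishes.

In Case I we have $\rho_-<r_+<\rho_+$ and $0<2(\lambda-\rho_+)<\lambda$. In Case II we have $\rho_-<r_-<\rho_+<r_+$. Either way $E_+\in\Omega$ and $E_-\notin\overline\Omega$, so \ref{H3} follows from \eqref{det}.

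By Lemma~\ref{lem coop}(a), every element of $\Sol$ has $u>0$ on $\R$ and $u'<0$ on $(0,\infty)$. In Case I the same is true of $\eta=\zeta_++r_+u$.

\subsection{The base wave}
\begin{lem}\label{lem base fast}
In either case, when $m_+=m_-=1$ the only element of $\Sol$ is \eqref{explicit}, and it is nondegenerate.
\end{lem}
\begin{proof}
The wave \eqref{explicit} belongs to $\Sol$, since $a=0$ and $g$ is a positive constant. Now take any element of $\Sol$. As $M$ is the identity, $y_\pm=\eta-\rho_\pm u$ satisfy
\[
L_\pm y_\pm=0,\qquad L_\pm:=-2\partial_x^2+\lambda+2\rho_\pm-u .
\]
In both cases $y_->0$, so $L_-\ge0$ by \eqref{picone}. Hence $L_+=L_-+2(\rho_+-\rho_-)$ is injective on $H^2$, and $y_+=0$. Then $-u''+(\lambda-\rho_+)u=\frac12u^2$, which gives \eqref{explicit}.

If $(\phi,\psi)\in\X$ solves the linearization of \eqref{matrix form}, then $L_+(\psi-\rho_+\phi)=0$, so $\psi=\rho_+\phi$. Thus $\phi$ solves the linearized scalar equation. It is an even multiple of $u'$, and hence zero.
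\end{proof}

\subsection{Uniform bounds}
Put $Z:=\lambda du+a\eta$ and $Y:=au+\lambda b\eta$, so that \eqref{ode} becomes
\begin{equation}\label{ZY}
Z''=\lambda u-\eta-\tfrac12u^2,\qquad Y''=(\lambda-u)\eta-u .
\end{equation}

\begin{lem}[Amplitude bound]\label{lem amplitude}
In Case I, every element of $\Sol$ has $\eta/u$ nonincreasing on $(0,\infty)$, and $u(0)<\frac32\lambda$.
\end{lem}
\begin{proof}
Let $r=\eta/u$, so that $r>r_+$, and let
\[
W:=\zeta_-\zeta_+'-\zeta_+\zeta_-'=(r_+-r_-)u^2r' .
\]
By \eqref{zeta}, $W'=\zeta_+\zeta_-\Theta$ with $\zeta_+\zeta_->0$ and
\[
\Theta=\text{const}-\Big(\frac1{2m_-}-\frac1{2m_+}\Big)u-\frac{|\Pi(r_+)|}{2m_-(r-r_+)}-\frac{|\Pi(r_-)|}{2m_+(r-r_-)} .
\]
On a maximal subinterval of $(0,\infty)$ where $W>0$, the ratio $r$ increases and $u$ decreases, so $\Theta$ increases. But $W$ vanishes at both ends, so $W'$ must be positive at one point and negative at a later one. This contradiction shows that $r'\le0$.

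Write $(u_0,\eta_0)=(u,\eta)(0)$ and suppose that $u_0\ge\frac32\lambda$. Since $u\ge u_0\eta/\eta_0$,
\[
\int_0^\infty(\lambda-u)\eta\,|\eta'|\,dx\le\eta_0^2\Big(\frac\lambda2-\frac{u_0}3\Big)\le0 .
\]
Let $x_1>0$ be the point where $u=\lambda$. Monotonicity of $r$ gives $(\lambda-u)r\le(\lambda-u)r(x_1)$, and so
\[
\int_0^\infty(\lambda-u)\eta\,|u'|\,dx\le r(x_1)\,u_0^2\Big(\frac\lambda2-\frac{u_0}3\Big)\le0 .
\]
Multiply the second equation of \eqref{ZY} by $-Y'=a|u'|+\lambda b|\eta'|$ and integrate over $(0,\infty)$. The left side gives zero and the right side gives a negative number, a contradiction.
\end{proof}

\begin{lem}\label{lem proper fast}
In both cases $\Sol$ is proper.
\end{lem}
\begin{proof}
Let the parameters range over a compact set. We first bound $V(0)$.

In Case I, $u$ is bounded by Lemma~\ref{lem amplitude}. Test the first equation of \eqref{ode} against $\varphi=\sech(\theta x)$, where $\theta>0$ and $a\theta^2\le\frac12$. Since $|\varphi''|\le\theta^2\varphi$,
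\begin{equation}\label{eta integral}
\tfrac12\int\eta\varphi\le\int\eta(\varphi+a\varphi'')=\int(\lambda u-\tfrac12u^2)\varphi-\lambda d\int u\varphi''\le C .
\end{equation}
By \eqref{zeta}, $\zeta_+''\le C^2\zeta_+$, and hence $\eta\ge\zeta_+\ge\zeta_+(0)e^{-C|x|}$. So $\zeta_+(0)$ is bounded.

In Case II, $Z=(m_+V_1+m_-V_2)/(r_+-r_-)$ decreases on $(0,\infty)$ and lies between $m_-u$ and $m_+u$. Since $\eta>r_-u$, equation \eqref{ZY} gives $Z''\le CZ-Z^2/C$. Multiplying by $-Z'$ and integrating, we get $Z(0)\le\frac32C^2$.

Now Lemma~\ref{lem coop}(c) provides a nonzero limit in $\X$. By \eqref{zeta} and \eqref{u eqn}, if one of its components vanished identically, so would the other. Hence the limit is positive. In Case I it remains to check that $g(u)>0$. The limit has $\max u=u(0)\le\frac32\lambda$ and $u''(0)\le0$. So \eqref{u eqn} gives
\[
g(u(0))\,\eta(0)\ge u(0)\big(\tfrac14\lambda^2b+a\big)>0 ,
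\]
and $g$ is nonincreasing.
\end{proof}

\subsection{Global continuation}
\begin{theorem}[Fast waves]\label{thm fast}
Let $a=c>0$, $b,d>0$ and $\lambda>\max\{1,a/\sqrt{bd}\}$. There is an even solitary wave with $u>0$ on $\R$ and $u'<0$ on $(0,\infty)$. If $b\le a+2d$, it can be chosen so that $\eta$ has the same properties and $u<\frac32\lambda$. There is a branch of such waves over every continuous path of these parameters on which $b\ne a+2d$.
\end{theorem}
\begin{proof}
If $b=a+2d$, use \eqref{explicit}. Otherwise apply Lemma~\ref{lem cont}, together with Lemmas~\ref{lem coop}, \ref{lem base fast}, \ref{lem amplitude} and~\ref{lem proper fast}.
\end{proof}

In the family \eqref{fast family} with $s>0$, the conditions $D>0$ and $b<a+2d$ are respectively
\[
s<s_*:=\frac{\lambda^2}{3\big((2k+1)\lambda^2+k^2\big)}\qquad\text{and}\qquad s<s_0:=\frac2{9(k+1)} .
\]
One has $s_0<s_*$ exactly when $(1-k)\lambda^2>2k^2$.

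\begin{corollary}\label{cor fast}
Let $\lambda>1$ and $k>0$ in \eqref{fast family}.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $s\in(0,s_*)$ there is an even solitary wave with $u>0$ on $\R$ and $u'<0$ on $(0,\infty)$.
\item Over $0<s<\min\{s_0,s_*\}$ there is a branch on which $u$ and $\eta$ are positive and decrease on $(0,\infty)$. As $s\to0$ it converges uniformly to the solitary wave of the classical Boussinesq system. If $(1-k)\lambda^2\le2k^2$, this branch extends up to the loss of ellipticity.
\item If $(1-k)\lambda^2>2k^2$ and $\lambda^2\ge\frac92$, every solitary wave at $s=s_0$ has $\max u\ge\lambda$. So no branch without stagnation covers $(0,s_*)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) and the branch in (b) come from Theorem~\ref{thm fast}. To find the limit, take waves $(u_n,\eta_n)$ of Case I with $s_n\to0$. The bounds $u_n<\frac32\lambda$ and \eqref{eta integral} are uniform in $n$. By \eqref{ZY}, $Z_n$ and $Z_n''$ are bounded in $L^1_{\rm loc}$. So a subsequence of $Z_n$ converges locally uniformly to a locally Lipschitz function, which we call $\lambda u/3$.

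By monotonicity, $\eta_n$ is uniformly bounded outside each neighborhood of $0$. Thus for $x\ne0$ we have $u_n\to u$ and, along a subsequence, $\eta_n\to\eta$ with $0\le\eta\in L^1_{\rm loc}(\R)$. The second equation of \eqref{ZY} gives $(\lambda-u)\eta=u$ a.e. Since $u$ is Lipschitz and $\eta$ is integrable near $0$, it follows that $u(0)<\lambda$.

Now $\lambda du_n\le Z_n$ gives $\limsup u_n(0)\le u(0)$. For large $n$, evaluating \eqref{ZY} at the crest gives
\[
\lambda u_n(0)-\tfrac12u_n(0)^2\le\eta_n(0)\le\frac{u_n(0)}{\lambda-u_n(0)} .
\]
So $\eta_n$ is bounded and $u_n(0)\ge\bar u:=2(\lambda-\rho_+)$. Every limit of translates therefore solves
\[
\frac\lambda3u''=\lambda u-\frac12u^2-\frac u{\lambda-u},\qquad\eta=\frac u{\lambda-u}.
\]
These are the equations of the classical Boussinesq wave. The right side of the first is positive on $(0,\bar u)$ and negative on $(\bar u,\lambda)$. Uniform decay, uniqueness of the limit and uniform convergence now follow exactly as after \eqref{reduced}.

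For (c), suppose that $u<\lambda$. At $s=s_0$ we have $\Pi(r_+)=0$, so \eqref{zeta} and the maximum principle give $\zeta_+=0$. The wave is then a translate of \eqref{explicit}. But $\Pi(2\lambda/3)=\frac29\lambda^2-1\ge0$, so $\rho_+\le2\lambda/3$ and $\max u=3(\lambda-\rho_+)\ge\lambda$.
\end{proof}

We do not claim that the branches on the two sides of $s_0$ are joined. Nor do we determine the exact set of $(k,\lambda)$ for which stagnation occurs. Collecting the results of the three sections, we arrive at the main theorem.

\begin{theorem}[All nonresonant speeds]\label{thm main}
Let $(a,b,c,d)$ belong to one of the classes \ref{C1}--\ref{C3}, and let $\lambda\in\R$ satisfy \eqref{nonres}. Then \eqref{abcd} has a smooth, even, exponentially decaying solitary wave of speed $\lambda$.
\end{theorem}
\begin{proof}
We may assume $\lambda\ge0$. If $\lambda=0$, then \eqref{nonres} forces $a,c<0$. Since $b$ and $d$ do not appear in \eqref{ode}, we can apply Theorem~\ref{thm slow} with $b=d=|c|$.

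Let $\lambda>0$. Class \ref{C1} is covered by Theorem~\ref{thm fourier} and class \ref{C2} by Theorem~\ref{thm fast}. In class \ref{C3} we have $\Delta(a^{-1/2})\ge0\ge\Delta(|b|^{-1/2})$, so no speed is nonresonant.
\end{proof}

\begin{remark}
Neither condition in \eqref{nonres} can be dropped. For $\lambda=0$ and $a=c>0$ we have $D\ne0$, but the first integral $a(u'^2+\eta'^2)+\eta^2+(1+\eta)u^2=0$ excludes solitary waves.

For $(a,b,c,d)=(0,\frac13,0,0)$ and $\lambda^2>\frac52$ we have $\Delta>0$ and $D=0$. A solitary wave would satisfy $\eta=\lambda u-\frac12u^2$ and
\[
\frac\lambda6\eta'^2=\int_0^uy(\lambda-y)\big[(\lambda-y)(\lambda-\tfrac12y)-1\big]\,dy .
\]
Some nonzero extreme value of $\eta$ would be attained at a point with $0\ne u\le\lambda$. The integral is positive for $u<0$. On $[0,\lambda]$ it first increases and then decreases to $\lambda^3(2\lambda^2-5)/30>0$. So $\eta'\ne0$ at that point, a contradiction.

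On the other hand, some special systems do have solitary waves at resonant speeds \cite{Chen1}.
\end{remark}

\appendix
\section{Proofs from Section \ref{subsec coop}}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem mp}]
If (i) fails, there is a least $t>0$ with $y+te\ge0$, and equality holds in some component $i$ at some $x>R$. At that point
\[
0\le y_i''\le\big(B(y+te)\big)_i-t(Be)_i<0,
\]
which is absurd. In (ii) we have $y_i''\le Cy_i$, so the scalar strong maximum principle and Hopf lemma apply. If $y_i\equiv0$, then $B_{ij}y_j\ge0$ for $j\neq i$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem coop}]
(a) Choose $R$ so that, for every $x\ge R$, one has $F'e>0$ on the rectangle with corners $0$ and $V(x)$. For $x\ge\sigma$ put $y^\sigma(x)=V(2\sigma-x)-V(x)$. We claim that
\begin{equation}\label{tail}
R'\ge\max\{R,\sigma\}\ \text{ and }\ y^\sigma(R')\ge0\quad\Longrightarrow\quad y^\sigma\ge0\ \text{ on }[R',\infty).
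\end{equation}
Otherwise take the least $t>0$ with $y^\sigma+te\ge0$ there, with equality in component $i$ at $x>R'$. Let $V^*$ be the componentwise minimum of $V(x)$ and $V(2\sigma-x)$. By \ref{H2}, $F_i(V(2\sigma-x))\le F_i(V^*)$. Also $0\le V(x)-V^*\le te$, with equality on the right in component $i$. So \ref{H2} and $F'e>0$ give $F_i(V^*)<F_i(V(x))$. Thus $(y_i^\sigma)''(x)<0$ at a minimum, which proves \eqref{tail}.

In particular $y^\sigma\ge0$ for $\sigma\ge R$. Let $\sigma_0$ be the least number such that $y^\sigma\ge0$ for all $\sigma\ge\sigma_0$. It is finite because $V(-\infty)=0$. Since $\Omega$ is convex, $y^\sigma$ solves a linear system with negative off-diagonal coefficients.

If $y^{\sigma_0}\not\equiv0$, Lemma~\ref{lem mp}(ii) gives $y^{\sigma_0}>0$ on $(\sigma_0,\infty)$ and $V'(\sigma_0)<0$. Then for $\sigma$ near $\sigma_0$ we have $y^\sigma\ge0$ on $[\sigma,R+1]$, and by \eqref{tail} on $[\sigma,\infty)$. This contradicts the choice of $\sigma_0$. So $V$ is even about $\sigma_0$.

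For $\sigma>\sigma_0$ we have $y^\sigma\not\equiv0$, because $V$ is not periodic. Hence $V'(\sigma)<0$. Finally, Lemma~\ref{lem mp}(ii) applied to $-V'$ gives $V''(\sigma_0)<0$.

(b) Let solutions $(V_n,p_n)$ converge to $(V,p)\in\Sol$. By \ref{H1}, $V_n''\le B_nV_n$, where $B_n$ differs from $J_{p_n}$ by a diagonal matrix of size $O(|V_n|)$. Take $e$ for the parameter $p$. There is $R$ such that, for large $n$, we have $B_ne>0$ on $[R,\infty)$ and $V_n>0$ on $[0,R]$. Lemma~\ref{lem mp} gives $V_n>0$ everywhere. The condition $g>0$ persists by uniform convergence.

(c) Take $\delta<|E|$ as in Lemma~\ref{lem small}, where $E$ belongs to the limiting parameter. By (a) there is a unique $x_n>0$ with $|V_n(x_n)|=\delta$. If $x_n$ has a bounded subsequence, Lemmas~\ref{lem small}(ii) and~\ref{lem mp}(ii) give the conclusion.

Otherwise a subsequence of $V_n(\cdot+x_n)$ converges in $C^2_{\rm loc}$ to a bounded nonincreasing solution $V$, with values in $\overline\Omega$ and $|V(0)|=\delta$. Its limit at $-\infty$ is a nonzero zero of $F$, hence equals $E$. By \ref{H2}, \ref{H3} and the Perron--Frobenius theorem, there are a row vector $\ell>0$ and a number $\alpha>0$ with $\ell F'(E)=-\alpha\ell$. The function $h=\ell(E-V)$ is nonnegative and nondecreasing, and near $-\infty$ it satisfies
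\[
h''=-\alpha h+O(h^2)\le0 .
\]
A nonnegative, nondecreasing, concave function on a left half-line is constant. So $h=0$ there, and $V\equiv E$. This contradicts $|V(0)|=\delta$.
\end{proof}

\end{document}
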